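\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{tm}{Theorem}

\title{\bfseries The strongly connected giant in an\\ inhomogeneous random digraph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Bloznelis, G\"otze and Jaworski on the largest strongly connected component of a sparse random digraph with finitely many vertex types. The proof needs no exploration process, no coupling with a branching process and no sprinkling. It also shows that, once the giant is present, the size of the second largest component is bounded in probability.
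\end{abstract}

\noindent{\bfseries key words:} inhomogeneous digraph, giant component, first moment method.

\section{Introduction}

In many directed networks the chance of a link depends on what kind of node sends it and what kind receives it. The most basic model of this effect gives every vertex a type and draws the arcs independently, with probabilities of order $1/n$ determined by the types. With a single type it is the classical random digraph $D(n,p)$.

Bloznelis, G\"otze and Jaworski \cite{BGJ} proved that the largest strongly connected component in this model has $\rho n+o_P(n)$ vertices, where $\rho$ is an average of products of two survival probabilities. They couple forward and backward explorations with branching processes, relying on Bollob\'as, Janson and Riordan \cite{BJR}, and show that the explorations from one or two vertices are nearly independent. They then join the large neighbourhoods by one round of sprinkling for each type, and remove the sprinkling by continuity of the survival probabilities.

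The purpose of this paper is to prove the same theorem without these steps. The set $A$ of vertices reachable from a set $U$ solves the equation $A=U\cup\Gamma(A)$, where $\Gamma(A)$ is the out-neighbourhood of $A$. The expected number of solutions with given type counts is bounded by a binomial probability, and it follows that for small $U$ all large solutions have nearly the same size. A union of two reachable sets is again a reachable set, so large reachable sets nearly coincide. This makes the giant unique. Its size is then found by deleting one vertex.

For $D(n,p)$ the theorem is due to Karp \cite{Karp} and {\L}uczak \cite{Luczak}. Karp's gap theorem, which says that a reachable set is either small or of an almost determined size, is the closest ancestor of our main estimate. Digraphs with prescribed degrees were treated by Cooper and Frieze \cite{CF} and by Cai and Perarnau \cite{CP}, and digraphs with independent out-degrees by Penrose \cite{Penrose}. Cao and Olvera-Cravioto \cite{CO} handle general type spaces, using the theorem of \cite{BGJ} as an input. Van der Hofstad and Pandey \cite{HP} reduce results of this kind to local convergence together with a condition saying that most vertices with large in- and out-components communicate. Both hypotheses have to be verified for the model at hand, and they correspond to the two halves of the proof in \cite{BGJ}.

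Section 2 describes the model and states the theorem. Section 3 comments briefly on general type spaces. The proof occupies Section 4.

\section{The finite dimensional model}

{\bf 2.1.} Let $D$ be a digraph on a set $V$ of $n$ vertices. For $U\subset V$, let $X(U)$ be the set of vertices that can be reached from $U$ by a directed path, and let $Y(U)$ be the set of vertices from which $U$ can be reached. Paths of length zero count, so both sets contain $U$. We write $X(v)$ and $Y(v)$ when $U=\{v\}$. The strongly connected component ({\it SC-component}) of $v$ is
\[
C(v)=X(v)\cap Y(v).
\]
The sizes of the largest and second largest SC-components are denoted by $N_1$ and $N_2$, with $N_2=0$ if there is only one component.

\medskip\noindent
{\bf 2.2.} Fix types $s_1,\dots,s_k$ and a non-negative $k\times k$ matrix $(p_{ij})$. Let $V_i\subset V$ be the set of vertices of type $s_i$, put $n_i=|V_i|$, and suppose that
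\begin{equation}\label{Q}
n_i/n\to q_i>0\quad\text{as }n\to\infty,\qquad 1\le i\le k.
\end{equation}
The random digraph $\cD$ contains each arc $(u,v)\in V_i\times V_j$ with probability $\min\{1,p_{ij}/n\}$, independently of all other arcs. This includes the loops $(v,v)$, which do not affect the components. The matrix is {\it irreducible} if the digraph on $\{1,\dots,k\}$ with arcs $\{(i,j):p_{ij}>0\}$ is strongly connected.

Consider two multi-type Galton--Watson processes $\cX$ and $\cY$. In both, a particle has independent Poisson numbers of children of the various types. For a parent of type $s_i$, the mean number of children of type $s_j$ is $p_{ij}q_j$ in $\cX$ and $p_{ji}q_j$ in $\cY$. Let $\alpha_i$ and $\beta_i$ be the survival probabilities of $\cX$ and $\cY$, respectively, started from one particle of type $s_i$. Put
\[
\rho=\sum_{i=1}^k q_i\alpha_i\beta_i .
\]

\begin{tm}\label{T1}
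Suppose that \eqref{Q} holds and that $(p_{ij})$ is irreducible. Then, as $n\to\infty$,
\begin{equation}\label{result}
N_1(\cD)=\rho n+o_P(n),\qquad N_2(\cD)=o_P(n).
\end{equation}
If $\rho>0$, then moreover $N_2(\cD)=O_P(1)$.
\end{tm}

Here $Z_n=o_P(n)$ means that $Z_n/n\to0$ in probability, and $Z_n=O_P(1)$ means that the sequence $Z_n$ is tight. We write {\it whp} for ``with probability tending to one''.

\medskip\noindent
{\it Remark.} Statement \eqref{result} is Theorem 1 of \cite{BGJ}, under the same hypotheses. In particular, the matrix may have zero entries, be periodic, or give critical branching processes. The last assertion is a by-product of our proof. For $D(n,p)$ it goes back to \cite{Karp,Luczak}.

\section{The general model}

One may also take the types from a separable metric space and replace the matrix by a kernel. An extension of \eqref{result} to this setting is stated without proof in \cite{BGJ}. Cao and Olvera-Cravioto \cite{CO} prove the asymptotics of $N_1$ for irreducible kernels, under regularity assumptions, by approximating with finitely many types. Their lower bound quotes the finite dimensional theorem, so the proof below can serve as its starting point. We do not revisit the approximation step.

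\section{Proof}

Several ingredients are borrowed. Excluding sizes of reachable sets by a binomial estimate is Karp's idea \cite{Karp}. The multi-type fixed point equation for these sizes is familiar from Reed--Frost epidemics \cite{ST}, and R\'ath \cite{Rath} avoids exploration in undirected graphs by a different exact formula. Big vertices are defined as in \cite{BGJ}, and the symmetry bound \eqref{sym} is used by Penrose \cite{Penrose}. Deleting a vertex is the usual cavity argument, and comparing variances through monotonicity is in the spirit of Newman \cite{Newman}.

We quote two classical inequalities. The first is Chernoff's bound \cite[Theorem 2.1]{JLR}: a binomial variable $\xi$ with mean $\mu$ satisfies
\[
\PP(|\xi-\mu|\ge t)\le 2\exp\bigl(-t^2/(2\mu+t)\bigr),\qquad t>0.
\]
The second is Harris's inequality \cite{Harris}: two increasing functions of finitely many independent Bernoulli variables have non-negative covariance.

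\begin{proof}[Proof of Theorem \ref{T1}]
Let $n>p_*:=\max p_{ij}$ and put $m=\lceil n^{1/3}\rceil$. Vectors are compared coordinatewise, and $\|\cdot\|$ is the $\ell_1$ norm. The {\it profile} of a set $A\subset V$ is the vector
\[
\pi(A)=\bigl(|A\cap V_j|/n_j\bigr)_{j\le k}\in[0,1]^k .
\]
Let $\Gamma(A)$ be the set of all vertices, inside or outside $A$, that receive an arc from $A$. Note that $A=X(U)$ satisfies $A=U\cup\Gamma(A)$.

We shall deduce the theorem from two claims. The first is that for every $\delta>0$ there are $c,K>0$ such that, for all large $n$, every non-random $U\subset V$ with $|U|\le m+1$ and every $\ell\ge1$,
\begin{equation}\label{gap}
\PP\bigl(\exists A:\ A=U\cup\Gamma(A),\ |A|\ge\ell,\ \|\pi(A)-\beta\|\ge\delta\bigr)\le Ke^{-c\ell}.
\end{equation}
Reversing all arcs transposes the matrix, and so exchanges $X$ with $Y$ and $\beta$ with $\alpha$. Hence \eqref{gap} also controls the sets $Y(U)$, with $\alpha$ in place of $\beta$.

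For the second claim, fix a non-random set $W$ of $m$ vertices and put $G=X(W)\cap Y(W)$. Then
\begin{equation}\label{size}
|G|=\rho n+o_P(n).
\end{equation}

\medskip\noindent
{\it Proof of \eqref{gap}.} Define $F:[0,1]^k\to[0,1]^k$ by
\[
F_j(y)=1-\exp\Bigl(-\sum_i p_{ij}q_iy_i\Bigr).
\]
We use the following deterministic fact, proved below. There is $\eta=\eta(\delta)>0$ such that every non-zero $y\in[0,1]^k$ with $\|y-\beta\|\ge\delta$ has a coordinate $j$ with
\begin{equation}\label{drift}
F_j(y)\ge y_j+\eta\|y\|\qquad\text{or}\qquad F_j(y)\le y_j-\eta .
\end{equation}

If $A$ is a fixed set with profile $y$, then the vertices belong to $\Gamma(A)$ independently, those in $V_j$ with probability
\begin{equation}\label{Fn}
1-\prod_i(1-p_{ij}/n)^{n_iy_i}=F_j(y)+o(1)\|y\| .
\end{equation}
The $o(1)$ is uniform in $y$, because $-n_i\ln(1-p_{ij}/n)\to p_{ij}q_i$ and $e^{-x}$ is $1$-Lipschitz for $x\ge0$.

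Fix a profile $y\ne0$ with $\|y-\beta\|\ge\delta$, and take $j$ from \eqref{drift}. The sets with this profile have size $a=\sum_i n_iy_i$, and $a\le n\min\{1,\|y\|\}$. For all of them $\Gamma(A)$ has the same distribution. Let $Z$ be a random set with this distribution and put $\xi=|Z\cap V_j|$. The events $\{U\cup Z=A\}$ are disjoint, so
\begin{equation}\label{count}
\sum_{A:\,\pi(A)=y}\PP\bigl(U\cup\Gamma(A)=A\bigr)
=\PP\bigl(\pi(U\cup Z)=y\bigr)
\le\PP\bigl(n_jy_j-|U|\le\xi\le n_jy_j\bigr).
\end{equation}
The variable $\xi$ is binomial with mean $\mu\le p_*a$. Put $\gamma=\frac14\eta\min_i q_i$. By \eqref{Fn}, for large $n$ the two alternatives in \eqref{drift} give, respectively,
\[
\mu-n_jy_j\ge\tfrac12\eta n_j\|y\|\ge\gamma a
\qquad\text{or}\qquad
n_jy_j-|U|-\mu\ge\tfrac12\eta n_j-(m+1)\ge\gamma a .
\]
In either case the last event in \eqref{count} forces $|\xi-\mu|\ge\gamma a$. By Chernoff's bound its probability is at most $2e^{-2ca}$, where $2c=\gamma^2/(2p_*+\gamma)$. Sets of size $a$ have at most $(a+1)^k$ different profiles. Hence the probability in \eqref{gap} is at most $\sum_{a\ge\ell}2(a+1)^ke^{-2ca}\le Ke^{-c\ell}$.

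\medskip\noindent
{\it Proof of \eqref{drift}.} The map $F$ is continuous, increasing and concave, with $F(0)=0$. By conditioning on the first generation, the $j$th coordinate of the iterate $F^r(1,\dots,1)$ is the probability that $\cY$, started from type $s_j$, reaches generation $r$. These iterates therefore decrease to $\beta$. Thus $F(\beta)=\beta$, and every fixed point of $F$ is at most $\beta$. In the other direction, a standard concavity argument gives
\begin{equation}\label{super}
y\ne0,\quad F(y)\le y\qquad\Longrightarrow\qquad y\ge\beta .
\end{equation}
Indeed, $y_i>0$ and $p_{ij}>0$ imply $y_j\ge F_j(y)>0$, so by irreducibility all coordinates of $y$ are positive. Let $t$ be the largest number in $(0,1]$ with $t\beta\le y$. If $t<1$, then $y_j=t\beta_j$ for some $j$, and we reach the contradiction
\[
y_j\ge F_j(t\beta)=1-(1-\beta_j)^t>t\beta_j=y_j .
\]
This proves \eqref{super}. In particular, $F$ has no fixed points other than $0$ and $\beta$.

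Suppose now that no $\eta$ works. Then there are vectors $y^{(r)}\ne0$ with $\|y^{(r)}-\beta\|\ge\delta$ and
\[
-1/r<F_j(y^{(r)})-y^{(r)}_j<\|y^{(r)}\|/r\qquad\text{for all } j .
\]
Every limit point of this sequence is a fixed point different from $\beta$. Hence $y^{(r)}\to0$ and $\beta\ne0$. Choose $0<\theta<\min\{1,\|\beta\|\}$ and write $y^{(r)}=t_rz^{(r)}$ with $t_r=\|y^{(r)}\|/\theta$. For large $r$ we have $t_r\le1$, so concavity gives
\[
F_j(z^{(r)})\le F_j(y^{(r)})/t_r<z^{(r)}_j+\theta/r .
\]
A limit point $z$ of the $z^{(r)}$ satisfies $F(z)\le z$ and $0<\|z\|=\theta<\|\beta\|$, contrary to \eqref{super}.

\medskip\noindent
{\it Proof of \eqref{size}.} Taking $U=W$ and $\ell=m$ in \eqref{gap}, we get
\begin{equation}\label{prof}
\pi(X(W))\to\beta,\qquad \pi(Y(W))\to\alpha\qquad\text{in probability.}
\end{equation}
Let $v\in V_j\setminus W$, and let $X'$ and $Y'$ be the sets $X(W)$ and $Y(W)$ computed in $\cD-v$. They also satisfy \eqref{prof}, since all that the proof of \eqref{gap} used about the $n_i$ was \eqref{Q} and $\sum n_i\le n$.

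Now $v\in X(W)$ if and only if there is an arc from $X'$ to $v$, and $v\in Y(W)$ if and only if there is an arc from $v$ to $Y'$. Given $\cD-v$, these two events depend on disjoint sets of arcs and are independent. By \eqref{Fn}, the conditional probability of the first tends in probability to $F_j(\beta)=\beta_j$. By reversal, that of the second tends to $\alpha_j$. Bounded convergence gives $\PP(v\in G)\to\alpha_j\beta_j$. This probability is the same for all $v\in V_j\setminus W$, so $\E|G|=\rho n+o(n)$.

Put $H=X(W)\cup Y(W)$. Adding arcs cannot decrease $|G|$ or $|H|$, so their covariance is non-negative by Harris's inequality. Therefore
\[
\Var|G|\le\Var\bigl(|G|+|H|\bigr)=\Var\bigl(|X(W)|+|Y(W)|\bigr)=o(n^2).
\]
The last step holds because $(|X(W)|+|Y(W)|)/n$ is bounded and, by \eqref{prof}, tends to a constant in probability. Chebyshev's inequality now gives \eqref{size}.

\medskip\noindent
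{\it Proof of \eqref{result}.} Call a vertex $v$ {\it big} if $|X(v)|\ge m$ and $|Y(v)|\ge m$. If $v$ is not big, then $|C(v)|<m$.

Fix $\delta>0$ and apply \eqref{gap}, with $\ell=m$, to $U=W$ and to all the sets $U=\{v\}$ and $U=W\cup\{v\}$. The total failure probability is at most $(2n+1)Ke^{-cm}=o(1)$. So whp, for every big $v$, each of the three sets
\[
X(v),\qquad X(W),\qquad X(v)\cup X(W)=X(W\cup\{v\})
\]
has size within $\delta n$ of $\sum_j n_j\beta_j$. Since $|A\triangle B|=2|A\cup B|-|A|-|B|$, this gives $|X(v)\triangle X(W)|\le4\delta n$. Likewise $|Y(v)\triangle Y(W)|\le4\delta n$. Taking intersections, we find that for every $\delta>0$, whp
\begin{equation}\label{close}
|C(v)\triangle G|\le8\delta n\qquad\text{for all big } v .
\end{equation}
If $\rho=0$, then \eqref{size} and \eqref{close} give $N_2\le N_1=o_P(n)$, as required.

Let $\rho>0$. By \eqref{size} and \eqref{close}, whp the SC-component of each big vertex contains more than half of $G$. Distinct components are disjoint, so whp all big vertices lie in one SC-component. If there is a big vertex, this component has size $\rho n+o_P(n)$, and all the others have fewer than $m$ vertices.

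It remains to find a big vertex. For any $v$ and any $w\in V_j\setminus\{v\}$,
\begin{equation}\label{sym}
\PP\bigl(w\in Y(v),\ |Y(v)|<m\bigr)\le m/(n_j-1),
\end{equation}
because the left side is the same for all such $w$, and its sum over them is at most $m$. The same bound holds for $X(v)$. If $v\in G$, then both $X(v)$ and $Y(v)$ meet $W$. Summing over $w\in W$, we see that a given $v\notin W$ lies in $G$ without being big with probability $O(m^2/n)$. The expected number of vertices of $G$ that are not big is therefore at most $m+O(m^2)=o(n)$. By Markov's inequality and \eqref{size}, whp $G$ contains a big vertex. This proves \eqref{result}.

\medskip
Finally, we show that $N_2=O_P(1)$ when $\rho>0$. If $|C(v)|\ge\ell\ge2$, then $v$ receives an arc from $C(v)$, so $X(v)=\Gamma(X(v))$. The same holds for $Y(v)$ in the reversed digraph. Apply \eqref{gap} in both directions with $U=\emptyset$ and $\delta=\frac12\min\{\|\alpha\|,\|\beta\|\}>0$. Outside an event of probability at most $2Ke^{-c\ell}$, every such $v$ has $|X(v)|,|Y(v)|\ge\delta\min_j n_j\ge m$, and so is big. Since whp the big vertices lie in one SC-component, $\PP(N_2\ge\ell)\le2Ke^{-c\ell}+o(1)$.
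\end{proof}

\end{document}
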